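# Riemann sums along sets of finite breadth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_nf$ denote the Riemann sum of order $n$ of a periodic function $f$. By a theorem of Rudin, these sums may diverge almost everywhere, for bounded $f$, whenever $n$ runs through a set of integers of infinite breadth. Results in the opposite direction have so far required more structure than finite breadth. We prove that, for every set of finite breadth, the maximal operator formed with $N$ Riemann sums has norm $N^{o(1)}$ on $L^2$, whereas the order $\sqrt N$ is attained in every set of infinite breadth. This provides an analytic characterization of Rudin's condition. It also gives almost everywhere convergence, along any set of finite breadth, for all functions with a logarithmic modulus of continuity in $L^2$. Whether this last assumption can be removed is left open.

**Keywords:** Riemann sums, almost everywhere convergence, maximal inequalities, least common multiples, breadth, martingales.

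**2020 Mathematics Subject Classification:** 42B25, 11B75, 60G42.

## 1. Introduction and statement of results

The Riemann sums of an integrable function $f$ on $\mathbb T:=\mathbb R/\mathbb Z$ are defined by
$$R_nf(x):=\frac1n\sum_{0\leqslant a<n}f\Big(x+\frac an\Big)\qquad(n\geqslant1).$$
In 1934, Jessen [7] proved that, if the infinite set $\mathcal N$ of positive integers is a chain for divisibility, then
$$\lim_{n\to\infty,\ n\in\mathcal N}R_nf(x)=\int_{\mathbb T}f\qquad\text{for almost all }x.\tag{1.1}$$
Thirty years later, Rudin [12] found an arithmetic obstruction to (1.1). Let us call a finite set of positive integers *irredundant* if none of its elements divides the least common multiple of the others, the empty set having least common multiple $1$. As in lattice theory, the *breadth* of $\mathcal N$ is the supremum of the cardinalities of its irredundant subsets. Rudin's theorem states that, if the breadth of $\mathcal N$ is infinite, then (1.1) fails for some bounded measurable $f$.

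This raises the problem of deciding whether Rudin's obstruction is the only one. Dubins and Pitman [4] say that $\mathcal N$ has *dimension* at most $d$ if there are $d$ chains such that every element of $\mathcal N$ is the least common multiple of $d$ integers, one taken from each chain. Under this assumption, they established (1.1) for $f\in L(\log L)^{d-1}$; see also Nair [10]. The relevant maximal operator is then dominated by a product of $d$ operators of Jessen's type.

The breadth never exceeds the dimension, but it may be finite while the dimension is not. An example given in [4], of breadth $2$, is the set of the integers $p_1\cdots p_k/p_j$ $(k\geqslant2,\ 1\leqslant j\leqslant k)$, where $p_k$ is the $k$th prime. For this set, Bugeaud and Weber [3] obtained (1.1) under a logarithmic condition on the Fourier coefficients of $f$, and Karagulyan [8] later proved it for all $f\in L^p$, $p>1$. The latter result answered the question whether a set of infinite dimension can have this property.

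When all integers are allowed, one needs either some regularity, as in the work of Marcinkiewicz and Salem [9], or some averaging, as in that of Bourgain [2]. We refer to [11] for a survey.

To our knowledge, only trivial estimates are available when nothing is assumed beyond finite breadth. Let $\|\cdot\|$ denote the norm of $L^2(\mathbb T)$ and, for a finite set $\mathcal M$ of positive integers, put
$$R^*_{\mathcal M}f:=\max_{n\in\mathcal M}|R_nf|,$$
with $R^*_\varnothing f:=0$. Bounding the maximum by a sum of squares gives
$$\|R^*_{\mathcal M}f\|\leqslant|\mathcal M|^{1/2}\|f\|.\tag{1.2}$$
For irredundant $\mathcal M$, this is optimal up to an absolute constant: see Lemma 4.1 below. Our main result is that the exponent $\frac12$ drops to $o(1)$ as soon as the breadth is bounded. We write $\log_k$ for the $k$th iterate of the logarithm, and set
$$\mathcal L(N):=\exp\sqrt{\log N\log_2N}\qquad(N\geqslant16).$$

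**Theorem 1.1.** *For each integer $d\geqslant1$ there is a constant $c_d$ with the following property. If $N\geqslant16$ and $\mathcal M$ is a set of at most $N$ positive integers, of breadth at most $d$, then*
$$\|R^*_{\mathcal M}f\|\leqslant\mathcal L(N)^{c_d}\|f\|\qquad\big(f\in L^2(\mathbb T)\big).\tag{1.3}$$

No assumption is made on the size or the factorization of the elements of $\mathcal M$. As a consequence, Rudin's condition is exactly what governs the pointwise growth of Riemann sums. The following statement should be compared with the bound $R_{n_k}f(x)\ll k^{1/2+\varepsilon}$, which, by (1.2), holds almost everywhere for every sequence $\{n_k\}$ and every $f\in L^2(\mathbb T)$.

**Theorem 1.2.** *Let $\mathcal N$ be an infinite set of positive integers. The following assertions are equivalent.*

(i) *The breadth of $\mathcal N$ is finite.*

(ii) *For every increasing sequence $\{n_k\}$ in $\mathcal N$, every $f\in L^2(\mathbb T)$ and every $\varepsilon>0$, we have $R_{n_k}f(x)=O(k^\varepsilon)$ for almost all $x$.*

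(iii) *There is a positive non-decreasing function $\psi(k)=o(\sqrt k)$ such that, for every increasing sequence $\{n_k\}$ in $\mathcal N$ and every $f\in L^2(\mathbb T)$, we have $R_{n_k}f(x)=O(\psi(k))$ for almost all $x$.*

Here the implied constants may depend on $x$. We also obtain a converse to Rudin's theorem for functions with a very small amount of regularity.

**Theorem 1.3.** *For each integer $d\geqslant1$ there is a constant $C_d$ such that (1.1) holds for every infinite set $\mathcal N$ of breadth at most $d$ and every $f\in L^2(\mathbb T)$ satisfying*
$$\sum_{|k|\geqslant16}|\widehat f(k)|^2\exp\Big\{C_d\sqrt{\log_2|k|\log_3|k|}\Big\}<\infty.\tag{1.4}$$
*In particular, (1.1) holds along every infinite set of finite breadth if, for some $\varepsilon>0$,*
$$\|f(\cdot+h)-f\|\ll(\log1/h)^{-\varepsilon}\qquad(0<h\leqslant\tfrac12).\tag{1.5}$$

The classical argument, which consists in summing $\|R_nf-\widehat f(0)\|^2$ over $n\in\mathcal N$, requires in (1.4) a weight equal to the number of divisors of $k$ in $\mathcal N$. For a set of breadth $d$, this number may be as large as a constant multiple of $(\log|k|)^d$. Our weight is $(\log|k|)^{o(1)}$.

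These results fall short of the full converse of Rudin's theorem: we do not prove that finite breadth implies (1.1) for all bounded $f$. That statement would follow if the factor $\mathcal L(N)^{c_d}$ in (1.3) could be replaced by a constant depending only on $d$.

The proof of Theorem 1.1 is by induction on both breadth and cardinality. We order the prime powers according to the number of their multiples in $\mathcal M$, and classify the frequencies of $f$ by the first prime power which does not divide them. A vector-valued martingale inequality allows the classes to be treated separately, at the cost of a logarithmic factor. On each class, we set aside a small proportion of $\mathcal M$ and express the remaining Riemann sums through sets of smaller breadth.

The covering arguments involved are akin to those of Vapnik–Chervonenkis theory, and we use the random construction of $\varepsilon$-nets due to Haussler and Welzl [6]. For sums of independent symmetric random variables, the link between that theory and maximal inequalities is known: see [1; th. 1.2].

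In Section 5, we show that Theorem 1.3 fails along the primes, even for an indicator function, and that the analogue of Theorem 1.1 fails on $\mathbb T^3$.

## 2. On sets of bounded breadth

The letter $p$ denotes a prime number. The letter $q$, with or without subscript, denotes a prime power $p^\nu$ with $\nu\geqslant1$. Least common multiples are written in square brackets.

From the definition, integers $n_1,\dots,n_b$ are distinct and form an irredundant set if, and only if, there are prime powers $q_1,\dots,q_b$ such that
$$q_i\mid n_j\iff i=j\qquad(1\leqslant i,j\leqslant b).\tag{2.1}$$

Throughout this section, $\mathcal M$ is a finite set of breadth at most $d$, where $d\geqslant1$. We put
$$\mathcal M(q):=\{n\in\mathcal M:q\nmid n\}.$$

**Lemma 2.1.** *Any set $\mathcal Q$ of prime powers has a subset $\mathcal Q_0$ with $|\mathcal Q_0|\leqslant d$ such that every element of $\mathcal M$ having a divisor in $\mathcal Q$ has a divisor in $\mathcal Q_0$.*

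*Proof.* Since $\mathcal M$ is finite, some finite subset of $\mathcal Q$ has the required divisibility property. Let $\mathcal Q_0$ be a minimal one. For each $q\in\mathcal Q_0$, some element of $\mathcal M$ then has $q$ as its only divisor in $\mathcal Q_0$. By (2.1), we get $|\mathcal Q_0|\leqslant d$. $\square$

**Lemma 2.2.** (a) *As $q$ varies, there are at most $(|\mathcal M|+1)^d$ distinct sets $\mathcal M(q)$.*

(b) *If $\mathcal M\subset[1,K]$, with $K\geqslant1$, then $|\mathcal M|\leqslant(1+2d\log K)^d$.*

*Proof.* Every subset of $\mathcal M$ has the same least common multiple as one of its subsets of cardinality at most $d$, because a minimal subset with that least common multiple is irredundant.

Accordingly, let $\mathcal A\subset\mathcal M(q)$ satisfy $|\mathcal A|\leqslant d$ and $[\mathcal A]=[\mathcal M(q)]$. As $q$ is a prime power, it does not divide $[\mathcal A]$. Hence $\mathcal M(q)$ is exactly the set of the divisors of $[\mathcal A]$ in $\mathcal M$, and so it is determined by $\mathcal A$. This proves (a).

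If $\mathcal M\subset[1,K]$, the same remark gives $[\mathcal M]\leqslant K^d$, so at most $2d\log K$ prime powers divide $[\mathcal M]$. Given $n\in\mathcal M$, apply Lemma 2.1 to the set $\mathcal Q$ of those among them which do not divide $n$. The elements of $\mathcal M$ with no divisor in $\mathcal Q_0$ are the divisors of $n$ in $\mathcal M$, and $n$ is the largest of them. Thus $n$ is determined by $\mathcal Q_0$, and (b) follows. $\square$

For positive integers $n$ and $u$, define
$$n^{(u)}:=\prod_{p^\nu\|n,\ p^\nu\nmid u}p^\nu.$$
Then $n^{(u)}$ divides $n$, and
$$q\mid n\iff q\mid n^{(u)}\qquad(q\nmid u).\tag{2.2}$$
The induction on $d$ rests on the following observation.

**Lemma 2.3.** *If $u\in\mathcal M$ and $q\mid u$, then the set $\{n^{(u)}:n\in\mathcal M(q)\}$ has breadth at most $d-1$.*

*Proof.* Let $n_1,\dots,n_b\in\mathcal M(q)$ be such that the integers $n_i^{(u)}$ are distinct and form an irredundant set. For each $i$, some prime power $q_i$ exactly dividing $n_i^{(u)}$ divides no $n_j^{(u)}$ with $j\neq i$. By construction $q_i\nmid u$, so (2.2) shows that $q_i\mid n_j$ if, and only if, $i=j$.

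Moreover, $q$ divides $u$ and none of the $n_j$. Therefore (2.1) holds for the $b+1$ integers $u,n_1,\dots,n_b$ and the prime powers $q,q_1,\dots,q_b$. It follows that $b+1\leqslant d$. $\square$

## 3. Proof of Theorem 1.1

### 3.1. Preparation

The operator $R_n$ is the orthogonal projection onto the functions of period $1/n$: it retains the Fourier coefficients $\widehat f(k)$ with $n\mid k$ and deletes the others. In particular, $R_mR_n=R_{[m,n]}$. It is also positive, so that $|R_nf|\leqslant R_n|f|$.

For an integer $d\geqslant0$ and a real number $X>0$, let $\Lambda_d(X)$ be the least constant such that
$$\|R^*_{\mathcal M}f\|^2\leqslant\Lambda_d(X)\|f\|^2$$
for all $f\in L^2(\mathbb T)$ and all sets $\mathcal M$ of breadth at most $d$ with $|\mathcal M|\leqslant X$. By positivity, it suffices to test this inequality on real functions.

The function $\Lambda_d$ is non-decreasing, vanishes for $X<1$, and satisfies $1\leqslant\Lambda_d(X)\leqslant X$ for $X\geqslant1$. A set of breadth $0$ is contained in $\{1\}$, so
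$$\Lambda_0(X)=1\qquad(X\geqslant1).\tag{3.1}$$

Our first lemma is a case of the martingale form of Nemirovski's inequality, for which see [5]. We recall the standard proof.

**Lemma 3.1.** *Let $N\geqslant3$, let $\mathcal M$ be a non-empty set of at most $N$ positive integers, and let $1=m_0\mid m_1\mid\cdots\mid m_h$. For real $f\in L^2(\mathbb T)$, put*
$$f_j:=R_{m_{j-1}}f-R_{m_j}f\quad(1\leqslant j\leqslant h),\qquad f_{h+1}:=R_{m_h}f.$$
*Then*
$$\|R^*_{\mathcal M}f\|^2\leqslant6\log N\sum_{1\leqslant j\leqslant h+1}\|R^*_{\mathcal M}f_j\|^2.\tag{3.2}$$

*Proof.* Put $r:=2\log N>2$ and, for $y\in\mathbb R^{\mathcal M}$, let $\Phi(y):=\big(\sum_n|y_n|^r\big)^{2/r}$. We have
$$\max_ny_n^2\leqslant\Phi(y)\leqslant\mathrm e\max_ny_n^2.\tag{3.3}$$
The function $\Phi$ is of class $C^1$, and of class $C^2$ outside the origin. At $y\neq0$, its second derivative in the direction $v$ is at most
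$$2(r-1)\Big(\sum_n|y_n|^r\Big)^{2/r-1}\sum_n|y_n|^{r-2}v_n^2\leqslant2(r-1)\Phi(v),$$
by Hölder's inequality. Taylor's formula thus gives
$$\Phi(y+v)\leqslant\Phi(y)+\nabla\Phi(y)\cdot v+(r-1)\Phi(v).\tag{3.4}$$

Consider the vector-valued functions
$$Y_j:=(R_nR_{m_j}f)_{n\in\mathcal M},\qquad V_j:=(R_nf_j)_{n\in\mathcal M}.$$
For $1\leqslant j\leqslant h$, we have $Y_{j-1}=Y_j+V_j$ and $R_{m_j}V_j=0$. The function $\nabla\Phi(Y_j)$ has period $1/m_j$, and it is square integrable since $\nabla\Phi$ is homogeneous of degree $1$. It is therefore orthogonal to $V_j$, and (3.4) yields
$$\int_{\mathbb T}\Phi(Y_{j-1})\leqslant\int_{\mathbb T}\Phi(Y_j)+(r-1)\int_{\mathbb T}\Phi(V_j).$$
We sum over $j$, noting that $Y_0=(R_nf)_{n\in\mathcal M}$ and $Y_h=V_{h+1}$. In view of (3.3) and of the inequality $\mathrm e(r-1)\leqslant6\log N$, we obtain (3.2). $\square$

### 3.2. Main estimate

Let $d\geqslant1$, $N\geqslant3$ and $z>1$, and put
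$$t:=\big\lceil d^2z\log(N+1)\big\rceil,\qquad W:=t^d\Lambda_{d-1}(N)^d.\tag{3.5}$$
Let $\mathcal M$ be a set of breadth at most $d$ and of cardinality $M$, where $1\leqslant M\leqslant N$. We list all the prime powers dividing $[\mathcal M]$ as $q_1,\dots,q_h$, in such a way that
$$|\mathcal M(q_1)|\leqslant|\mathcal M(q_2)|\leqslant\cdots\leqslant|\mathcal M(q_h)|.\tag{3.6}$$
For $1\leqslant j\leqslant h$, define
$$\mathcal K_j:=\{k\in\mathbb Z:\ q_i\mid k\ \ (1\leqslant i<j),\ \ q_j\nmid k\}.$$

**Lemma 3.2.** *Let $1\leqslant j\leqslant h$, and let $g\in L^2(\mathbb T)$ be such that $\widehat g$ is supported on $\mathcal K_j$. Then*
$$\|R^*_{\mathcal M}g\|^2\leqslant\big\{\Lambda_d(M/z)+W\big\}\|g\|^2.\tag{3.7}$$

*Proof.* If $q_j\mid n$, then $R_ng=0$. Hence only the elements of $\mathcal M(q_j)$ contribute to $R^*_{\mathcal M}g$.

Put $\delta:=1/(dz)$. For $i>j$, let us say that $q_i$ is *light* if it divides at most $\delta M$ elements of $\mathcal M(q_j)$, and *heavy* otherwise. Let $\mathcal E$ be the set of the elements of $\mathcal M(q_j)$ having a light divisor, and let $\mathcal G:=\mathcal M(q_j)\smallsetminus\mathcal E$.

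By Lemma 2.1, there is a set of at most $d$ light prime powers containing a divisor of each element of $\mathcal E$. Thus $|\mathcal E|\leqslant d\delta M=M/z$, and so
$$\|R^*_{\mathcal E}g\|^2\leqslant\Lambda_d(M/z)\|g\|^2.\tag{3.8}$$

To deal with $\mathcal G$, we first select suitable multiples of $q_j$. If $q_i$ is heavy, the ordering (3.6) implies that
$$|\mathcal M(q_i)\smallsetminus\mathcal M(q_j)|\geqslant|\mathcal M(q_j)\smallsetminus\mathcal M(q_i)|>\delta M.\tag{3.9}$$
The set $\mathcal M\smallsetminus\mathcal M(q_j)$ is non-empty, because $q_j\mid[\mathcal M]$. Draw $u_1,\dots,u_t$ from it, independently and uniformly. For a heavy $q_i$, inequality (3.9) shows that the probability that no $u_s$ belongs to $\mathcal M(q_i)$ is at most
$$(1-\delta)^t<\mathrm e^{-\delta t}\leqslant(N+1)^{-d}.$$
This event depends only on the set $\mathcal M(q_i)$. By Lemma 2.2(a), there are at most $(N+1)^d$ such sets. We may therefore fix elements $u_1,\dots,u_t$ of $\mathcal M$, all multiples of $q_j$, such that
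$$\text{each heavy prime power fails to divide at least one }u_s.\tag{3.10}$$
By Lemma 2.3, each of the sets
$$\mathcal M_s:=\{n^{(u_s)}:n\in\mathcal G\}\qquad(1\leqslant s\leqslant t)$$
has breadth at most $d-1$. It also has at most $N$ elements.

We next show that to each $k\in\mathcal K_j$ there corresponds a vector $\mathbf s(k)=(s_1,\dots,s_d)$ in $\{1,\dots,t\}^d$ such that, simultaneously for all $n\in\mathcal G$,
$$n\mid k\iff n^{(u_{s_a})}\mid k\quad\text{for every }a=1,\dots,d.\tag{3.11}$$
Apply Lemma 2.1 to the set $\mathcal Q$ of the heavy prime powers which do not divide $k$. Since $|\mathcal Q_0|\leqslant d$, property (3.10) allows us to choose $s_1,\dots,s_d$ so that each element of $\mathcal Q_0$ fails to divide one of the $u_{s_a}$.

The direct implication in (3.11) holds because $n^{(u)}\mid n$. For the converse, assume that $n\in\mathcal G$ and $n\nmid k$. Then some $q_i$ divides $n$ but not $k$. We have $i\geqslant j$ since $k\in\mathcal K_j$, and $i\neq j$ since $n\in\mathcal M(q_j)$. As $n\notin\mathcal E$, the prime power $q_i$ is heavy, and so it belongs to $\mathcal Q$.

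Consequently $n$ has a divisor $q\in\mathcal Q_0$. Take $a$ such that $q\nmid u_{s_a}$. By (2.2), $q$ divides $n^{(u_{s_a})}$. Since $q\nmid k$, the right-hand condition of (3.11) fails, as required.

We now split $g=\sum_{\mathbf s}g_{\mathbf s}$, where $g_{\mathbf s}$ gathers the frequencies $k$ with $\mathbf s(k)=\mathbf s$. This is an orthogonal decomposition with at most $t^d$ terms. By (3.11), we have
$$R_ng_{\mathbf s}=R_{n^{(u_{s_1})}}\cdots R_{n^{(u_{s_d})}}\,g_{\mathbf s}\qquad(n\in\mathcal G).$$
Positivity then furnishes the pointwise bound
$$R^*_{\mathcal G}g_{\mathbf s}\leqslant R^*_{\mathcal M_{s_1}}\cdots R^*_{\mathcal M_{s_d}}g_{\mathbf s},$$
whence $\|R^*_{\mathcal G}g_{\mathbf s}\|^2\leqslant\Lambda_{d-1}(N)^d\|g_{\mathbf s}\|^2$. By the triangle and Cauchy–Schwarz inequalities,
$$\|R^*_{\mathcal G}g\|^2\leqslant\Lambda_{d-1}(N)^d\Big(\sum_{\mathbf s}\|g_{\mathbf s}\|\Big)^2\leqslant W\|g\|^2.\tag{3.12}$$
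Since $(R^*_{\mathcal M}g)^2\leqslant(R^*_{\mathcal E}g)^2+(R^*_{\mathcal G}g)^2$, estimate (3.7) follows from (3.8) and (3.12). $\square$

### 3.3. Completion of the argument

Keeping the notation of §3.2, we apply Lemma 3.1 with $m_j:=[q_1,\dots,q_j]$. For $j\leqslant h$, the Fourier coefficients of $f_j$ are supported on $\mathcal K_j$, so Lemma 3.2 applies to $f_j$. The function $f_{h+1}=R_{[\mathcal M]}f$ is fixed by $R_n$ for every $n\in\mathcal M$, so it satisfies (3.7) as well, because $W\geqslant1$.

The $f_j$ are pairwise orthogonal, with sum $f$. We therefore arrive at
$$\Lambda_d(X)\leqslant6\log N\,\big\{\Lambda_d(X/z)+W\big\}\qquad(1\leqslant X\leqslant N).\tag{3.13}$$
Let $\kappa:=1+\lfloor(\log N)/\log z\rfloor$, so that $\Lambda_d(N/z^\kappa)=0$. Using (3.13) for $X=N,N/z,\dots,N/z^{\kappa-1}$, we get
$$\Lambda_d(N)\leqslant W\sum_{1\leqslant a\leqslant\kappa}(6\log N)^a\leqslant2(6\log N)^\kappa t^d\Lambda_{d-1}(N)^d.\tag{3.14}$$

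Assume now that $N\geqslant16$, and select $z:=\mathcal L(N)$. Then
$$\kappa\leqslant2\sqrt{\frac{\log N}{\log_2N}},\qquad\log(6\log N)\leqslant3\log_2N,$$
so that $(6\log N)^\kappa\leqslant\mathcal L(N)^6$. Since $\mathcal L(N)\geqslant\log N\geqslant2$, definition (3.5) shows that $2t^d$ is at most a power of $\mathcal L(N)$ with exponent depending only on $d$. Thus, for a suitable constant $a_d$,
$$\Lambda_d(N)\leqslant\mathcal L(N)^{2a_d}\Lambda_{d-1}(N)^d.$$
In view of (3.1), induction on $d$ yields (1.3), with $c_0:=0$ and $c_d:=a_d+dc_{d-1}$. $\square$

## 4. Proofs of Theorems 1.2 and 1.3

### 4.1. An auxiliary construction

We need a quantitative version of Rudin's construction [12]. Here and in what follows, the use of random translates is the classical device employed by Stein [13]. Lebesgue measure on $\mathbb T$ is denoted by $\lambda$.

**Lemma 4.1.** *Let $\mathcal B$ be an irredundant set with $b\geqslant1$ elements, and let $L:=[\mathcal B]$. There is a set $E\subset\mathbb T$, which is a union of intervals $[a/L,(a+1)/L)$, such that*
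$$\lambda(E)\leqslant\frac4b,\qquad\lambda\big\{x:R^*_{\mathcal B}\mathbf 1_E(x)\geqslant\tfrac12\big\}\geqslant\tfrac12.\tag{4.1}$$

In particular $\|R^*_{\mathcal B}\mathbf 1_E\|^2\geqslant\frac1{32}b\|\mathbf 1_E\|^2$, which justifies the optimality claimed for (1.2).

*Proof.* Write $\mathcal B=\{n_1,\dots,n_b\}$. For each $j$ there is a prime factor $\ell_j$ of $n_j$ which divides $n_j$ to a higher power than it divides any other element of $\mathcal B$. These primes are distinct. Put $P:=\ell_1\cdots\ell_b$ and $m:=L/P$, so that
$$[n_j,m]=m\ell_j\qquad(1\leqslant j\leqslant b).$$

Choose a set $I_j$ of $\lceil\ell_j/2\rceil$ residue classes modulo $\ell_j$. Its density $\alpha_j$ lies in $[\frac12,\frac23]$. Consider the $b$ conditions
$$\lfloor Lx\rfloor\bmod\ell_j\in I_j\qquad(1\leqslant j\leqslant b).$$
Let $E_0$ be the set of the points $x\in\mathbb T$ at which all of them hold, and $F_0$ the set of the points at which exactly one fails. By the Chinese remainder theorem,
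$$\lambda(F_0)=\lambda(E_0)\sum_{1\leqslant j\leqslant b}\frac{1-\alpha_j}{\alpha_j}\geqslant\tfrac12b\lambda(E_0)>0.$$

The set $E_0$ has period $1/m$, so $R_{n_j}\mathbf 1_{E_0}=R_{m\ell_j}\mathbf 1_{E_0}$. Adding $1/(m\ell_j)$ to $x$ adds $P/\ell_j$ to $\lfloor Lx\rfloor$. This permutes the classes modulo $\ell_j$ in a single cycle, and fixes the classes modulo $\ell_i$ for $i\neq j$. Hence $R_{n_j}\mathbf 1_{E_0}(x)=\alpha_j$ whenever only the $j$th condition fails. Thus $R^*_{\mathcal B}\mathbf 1_{E_0}\geqslant\frac12$ on $F_0$.

Finally, let $J:=\lceil1/\lambda(F_0)\rceil$, and draw $J$ multiples of $1/L$ modulo $1$, independently and uniformly. The union of the corresponding translates of $F_0$ has expected measure $1-\{1-\lambda(F_0)\}^J>\frac12$. Fix a choice for which this measure is at least $\frac12$, and let $E$ be the union of the same translates of $E_0$. Then $\lambda(E)\leqslant2\lambda(E_0)/\lambda(F_0)\leqslant4/b$, and (4.1) holds. $\square$

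We shall also use the following remark.

*If $F_1,F_2,\dots$ are subsets of $\mathbb T$ of measure at least $\frac12$, there are points $\theta_1,\theta_2,\dots$ such that almost every $x$ lies in infinitely many of the sets $F_j+\theta_j$.*

Indeed, let the $\theta_j$ be independent and uniform. For each fixed $x$, the conclusion holds almost surely by the Borel–Cantelli lemma, and it remains to apply Fubini's theorem.

### 4.2. Proof of Theorem 1.2

Assume that $\mathcal N$ has finite breadth $d$, and put $\mathcal N_\nu:=\{n_k:k\leqslant2^\nu\}$. By Theorem 1.1,
$$\sum_{\nu\geqslant4}\frac{\|R^*_{\mathcal N_\nu}f\|^2}{\mathcal L(2^\nu)^{2c_d+2}}<\infty.$$
Hence, for almost all $x$, we have $R^*_{\mathcal N_\nu}f(x)\ll\mathcal L(2^\nu)^{c_d+1}$. Since $\mathcal L(2k)\ll\mathcal L(k)$, we obtain
$$R_{n_k}f(x)\ll\mathcal L(k)^{c_d+1}\qquad(k\geqslant16).$$
Thus (i) implies (ii). That (ii) implies (iii) is clear.

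Assume now that the breadth of $\mathcal N$ is infinite, and let $\psi$ be any positive non-decreasing function with $\psi(k)=o(\sqrt k)$. Subsets of irredundant sets are irredundant. We can therefore find irredundant subsets $\mathcal B_1,\mathcal B_2,\dots$ of $\mathcal N$, with cardinalities $b_1,b_2,\dots$, such that
$$\max\mathcal B_j<\min\mathcal B_{j+1},\qquad b_{j+1}\geqslant2b_j,\qquad\psi(2b_j)\leqslant\frac{\sqrt{b_j}}{j^2}.$$
Let $\{n_k\}$ be the increasing enumeration of their union. The elements of $\mathcal B_j$ have indices $k\leqslant2b_j$.

Let $E_j$ be the set attached to $\mathcal B_j$ by Lemma 4.1. By the remark above, we may translate these sets so that, for almost all $x$, the inequality $R^*_{\mathcal B_j}\mathbf 1_{E_j}(x)\geqslant\frac12$ holds for infinitely many $j$. Put
$$f:=\sup_{j\geqslant1}\,j\psi(2b_j)\mathbf 1_{E_j}.$$
Then
$$\|f\|^2\leqslant\sum_{j\geqslant1}\frac{4j^2\psi(2b_j)^2}{b_j}\leqslant\sum_{j\geqslant1}\frac4{j^2}<\infty.$$
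For almost all $x$, there are infinitely many $j$ such that some $n_k\in\mathcal B_j$ satisfies $R_{n_k}f(x)\geqslant\frac12j\psi(k)$. Hence (iii) fails. $\square$

### 4.3. Proof of Theorem 1.3

Put $K_\nu:=\exp2^\nu$. For $\nu\geqslant5$, let $g_\nu$ be the part of the Fourier series of $f$ with $K_{\nu-1}<|k|\leqslant K_\nu$, and set
$$G_\nu:=\sup_{n\in\mathcal N}|R_ng_\nu|.$$
We have $R_ng_\nu=0$ for $n>K_\nu$. By Lemma 2.2(b), the set $\mathcal N\cap[1,K_\nu]$ has at most $(1+2^{\nu+1}d)^d$ elements. Theorem 1.1 thus provides a constant $A=A(d)$ such that
$$\|G_\nu\|\leqslant\mathrm e^{A\sqrt{\nu\log\nu}}\|g_\nu\|.$$

On the spectrum of $g_\nu$, we have $\log_2|k|\log_3|k|\asymp\nu\log\nu$. If $C_d$ is large enough, hypothesis (1.4) therefore implies
$$\sum_{\nu\geqslant5}\mathrm e^{(2A+1)\sqrt{\nu\log\nu}}\|g_\nu\|^2<\infty.$$
By the Cauchy–Schwarz inequality, we get $\sum_\nu\|G_\nu\|<\infty$. Hence $\sum_\nu G_\nu(x)$ converges for almost all $x$.

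Outside a null set, we also have
$$|R_nf(x)-\widehat f(0)|\leqslant\sum_{\nu>\mu}G_\nu(x)\qquad(\mu\geqslant4,\ n\in\mathcal N,\ n>K_\mu).$$
Letting $\mu$ tend to infinity, we obtain (1.1).

Finally, assume (1.5). Parseval's formula gives
$$\sum_{|k|>K}|\widehat f(k)|^2\ll K\int_0^{1/K}\|f(\cdot+h)-f\|^2\,\mathrm dh\ll(\log K)^{-2\varepsilon}\qquad(K\geqslant2).$$
Thus $\|g_\nu\|^2\ll4^{-\varepsilon\nu}$, and (1.4) holds for every $d$. $\square$

## 5. Limitations

### 5.1. Divergence along the primes

Condition (1.5) does not imply (1.1) by itself, even for an indicator function.

For $\nu\geqslant6$, let $\mathcal B_\nu$ be the set of the primes $p_k$ with $2^\nu\leqslant k<2^{\nu+1}$. It is irredundant, and its product $P_\nu$ satisfies $\log P_\nu\asymp\nu2^\nu$ by Chebyshev's estimates. Let $E_\nu$ be the corresponding set from Lemma 4.1, translated as in §4.2, and put $E:=\bigcup_{\nu\geqslant6}E_\nu$. Then $\lambda(E)\leqslant\frac18$, whereas
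$$\limsup_{p\to\infty}R_p\mathbf 1_E(x)\geqslant\tfrac12\qquad\text{for almost all }x.$$

On the other hand, $E_\nu$ is a union of at most $P_\nu$ intervals. Hence, for small $h>0$,
$$\|\mathbf 1_E(\cdot+h)-\mathbf 1_E\|^2\leqslant\sum_{\nu\geqslant6}\min\big(2hP_\nu,\,2^{3-\nu}\big)\ll\frac{\log_2(1/h)}{\log(1/h)}.$$
Indeed, the terms with $P_\nu\leqslant h^{-1/2}$ contribute $O(\sqrt h)$, and all other indices satisfy $2^\nu\gg\log(1/h)/\log_2(1/h)$. Thus $\mathbf 1_E$ satisfies (1.5) for every $\varepsilon<\frac12$, and (1.1) fails along the primes.

### 5.2. Tori of higher dimension

Riemann sums are the averages over the finite subgroups of $\mathbb T$, and least common multiples correspond to sums of subgroups. Breadth may therefore be defined for families of finite subgroups of any torus. In this generality, Theorem 1.1 is false.

Consider the $N=p^2+p+1$ subgroups of order $p$ of $\mathbb T^3$. They are the lines of a three-dimensional vector space over $\mathbb Z/p\mathbb Z$. Among any four of them, one is contained in the sum of the others, so the family has breadth $3$.

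Let $f$ be the indicator function of the cube $[0,1/p)^3$. Every point of $\mathbb T^3$ is brought into this cube by an element of one of our subgroups. The associated maximal function of $f$ is therefore at least $1/p$ everywhere, while the $L^2$-norm of $f$ is $p^{-3/2}$. The norm of the maximal operator is thus at least $\sqrt p\gg N^{1/4}$.

The property which fails here, and on which Section 2 rests, is that a prime power dividing a least common multiple must divide one of its terms.

## References

[1] W. Bednorz, Bounds for stochastic processes on product index spaces, arXiv:1601.08053 (2016).

[2] J. Bourgain, Problems of almost everywhere convergence related to harmonic analysis and number theory, *Israel J. Math.* **71** (1990), 97–127.

[3] Y. Bugeaud & M. Weber, Examples and counterexamples for Riemann sums, *Indag. Math. (N.S.)* **9** (1998), 1–13.

[4] L.E. Dubins & J. Pitman, A pointwise ergodic theorem for the group of rational rotations, *Trans. Amer. Math. Soc.* **251** (1979), 299–308.

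[5] L. Dümbgen, S.A. van de Geer, M.C. Veraar & J.A. Wellner, Nemirovski's inequalities revisited, *Amer. Math. Monthly* **117** (2010), 138–160.

[6] D. Haussler & E. Welzl, $\varepsilon$-nets and simplex range queries, *Discrete Comput. Geom.* **2** (1987), 127–151.

[7] B. Jessen, On the approximation of Lebesgue integrals by Riemann sums, *Ann. of Math. (2)* **35** (1934), 248–251.

[8] G.A. Karagulyan, On Riemann sums and maximal functions in $\mathbb R^n$, *Sb. Math.* **200** (2009), 521–548; arXiv:0803.4392.

[9] J. Marcinkiewicz & R. Salem, Sur les sommes riemanniennes, *Compositio Math.* **7** (1940), 376–389.

[10] R. Nair, On Riemann sums and Lebesgue integrals, *Monatsh. Math.* **120** (1995), 49–54.

[11] J.-J. Ruch & M. Weber, On Riemann sums, *Note Mat.* **26**, no. 2 (2006), 1–50.

[12] W. Rudin, An arithmetic property of Riemann sums, *Proc. Amer. Math. Soc.* **15** (1964), 321–324.

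[13] E.M. Stein, On limits of sequences of operators, *Ann. of Math. (2)* **74** (1961), 140–170.
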